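# Stochastic magnetohydrodynamic turbulence near two dimensions at two-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling regimes of a randomly forced conducting fluid are studied by the renormalization group, in the double expansion in $\delta=(d-2)/2$ and the exponent $\epsilon$ of the kinetic forcing. The renormalization of the Lorentz force is calculated at two loops, in closed form and for arbitrary magnetic Prandtl number. The kinetic (Kolmogorov) regime is found to be stable when the exponent $a$ of the magnetic forcing lies below $a_c=1.42693-0.00291\,\epsilon-1.14816\,\delta+O(\epsilon^2+\delta^2)$. The stability region of the thermal regime is obtained to the same accuracy. At $d=2$ the short-range magnetic noise is shown to be unrenormalized at all orders. The calculation reproduces the known numerical value of the two-loop turbulent Prandtl number and, in a limiting case, the expansion of an exact exponent of the Kraichnan model.

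## I. INTRODUCTION

The renormalization group (RG) for randomly stirred fluids [1] was extended to magnetohydrodynamics (MHD) by Fournier, Sulem and Pouquet [2] and by Adzhemyan, Vasil'ev and Hnatich [3]. In two dimensions the force correlators acquire additional ultraviolet (UV) divergences, which call for local counterterms and an expansion in two parameters [4].

Hnatich, Honkonen and Jurcisin [5] carried out this expansion for MHD at one loop. They found two nontrivial infrared (IR) stable fixed points, a thermal one and a kinetic one. The kinetic point describes Kolmogorov scaling and is stable for $a<(13+\sqrt{17})/12\approx1.427$. They also studied this threshold at finite $\epsilon$ and $\delta$ with one-loop functions, noting that the approximation is uncontrolled. The later analysis of Ref. [6] is likewise restricted to one loop.

Two-loop results near two dimensions exist for the Navier-Stokes equation [7] and, numerically, for the Prandtl number of a passive scalar at $d=2$ [8]. They do not determine the threshold, because its excess over $a=1$ is entirely due to the renormalization of the Lorentz force. That renormalization is known numerically at two loops in the ordinary $\epsilon$ expansion at $d=3$ (see Ref. [9]). To our knowledge it has not been calculated beyond one loop near two dimensions.

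In this paper we supply the missing calculation and obtain the stability regions of both fixed points at the next order of the double expansion. The correction to the threshold is

$$a_c=\frac{13+\sqrt{17}}{12}+\frac{1+\sqrt{17}}{18}\,\mathcal A\,\epsilon-\frac{85+93\sqrt{17}}{408}\,\delta+O(\epsilon^2+\delta^2),\tag{1}$$

where $\mathcal A=-0.010226$ is an explicit combination of logarithms. The one-loop functions of Ref. [5] would give the slope $\partial a_c/\partial\epsilon=+0.108$. The true slope is $-0.0029$.

Two circumstances make an analytic treatment possible. We use a scheme in which the two-loop coefficients are needed only at $\epsilon=\delta=0$, where the velocity field is in thermal equilibrium. There the sum of the graphs follows from a few equal-time moment equations.

Section II defines the model and the scheme. The two-loop contributions are derived in Sec. III and integrated in Sec. IV. The fixed points are analyzed in Sec. V, the results are tested in Sec. VI, and Sec. VII contains the conclusions.

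## II. FIELD THEORY AND RENORMALIZATION SCHEME

The solenoidal velocity $\mathbf v$ and magnetic field $\mathbf b$ obey

$$\begin{aligned}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v&=-\nabla\mathcal P+\varkappa_0(\mathbf b\cdot\nabla)\mathbf b+\nu_0\nabla^2\mathbf v+\mathbf f^v,\\
\partial_t\mathbf b+(\mathbf v\cdot\nabla)\mathbf b&=(\mathbf b\cdot\nabla)\mathbf v+\eta_0\nabla^2\mathbf b+\mathbf f^b ,
\end{aligned}\tag{2}$$

with $\varkappa_0=1$. The forces are independent, transverse, Gaussian and white in time. Their spectra are

$$S_{v1}k^{2-2\delta-2\epsilon}+S_{v2}k^2,\qquad S_{b1}k^{2-2\delta-2a\epsilon}+S_{b2}k^2 .\tag{3}$$

We take the structure of the renormalization from Ref. [5]. Denote the response fields by primes. Near $\epsilon=\delta=0$ the superficially divergent one-particle irreducible (1PI) functions are $\Gamma^{v'v}$, $\Gamma^{b'b}$, $\Gamma^{v'bb}$, $\Gamma^{v'v'}$ and $\Gamma^{b'b'}$. Their divergences are absorbed in $\nu$, $\eta$, $\varkappa$, $S_{v2}$ and $S_{b2}$, respectively. The amplitudes $S_{v1}$ and $S_{b1}$ are not renormalized. (In Ref. [5] the factor $\varkappa$ is absorbed in the normalization of $\mathbf b$.)

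Let $\gamma_1,\dots,\gamma_5$ be the derivatives $-\mu\partial_\mu$ of the logarithms of these five parameters at fixed bare parameters, where $\mu$ is the renormalization scale. The charges are $u=\eta/\nu$ and

$$g_{v1}=\frac{S_{v1}\mu^{-2\epsilon}}{\nu^2\eta},\quad g_{v2}=\frac{S_{v2}\mu^{2\delta}}{\nu^2\eta},\quad g_{b1}=\frac{\varkappa S_{b1}\mu^{-2a\epsilon}}{\nu\eta^2},\quad g_{b2}=\frac{\varkappa S_{b2}\mu^{2\delta}}{\nu\eta^2}.$$

Their $\beta$ functions are

$$\begin{aligned}
\beta_{v1}&=g_{v1}(-2\epsilon+2\gamma_1+\gamma_2),&\beta_{v2}&=g_{v2}(2\delta+2\gamma_1+\gamma_2-\gamma_4),\\
\beta_{b1}&=g_{b1}(-2a\epsilon+\gamma_1+2\gamma_2-\gamma_3),&\beta_{b2}&=g_{b2}(2\delta+\gamma_1+2\gamma_2-\gamma_3-\gamma_5),\\
\beta_u&=u(\gamma_1-\gamma_2).
\end{aligned}\tag{4}$$

Both fixed points of interest lie in the invariant subspace $g_{b1}=g_{b2}=0$. Their stability is determined by $\gamma_1,\dots,\gamma_4$ in this subspace and by the part of $g_{b2}\gamma_5$ linear in the magnetic charges.

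To define the renormalized parameters, we multiply every propagator by a function of $k/\mu$ that suppresses the modes $k<\mu$. The loop contributions are then analytic in the external wave vectors. The five parameters are defined as the leading Taylor coefficients of the five 1PI functions at zero frequency. They differ from the minimally subtracted parameters by a finite renormalization, so the critical exponents are the same.

In every coefficient needed below, the powers of the external wave vector can be extracted without differentiating the cutoff function. For the one-loop viscosity this holds after symmetrization in the two lines. We may therefore take the cutoff to be a step function, and the one-loop RG functions are the momentum-shell functions given in Sec. V of Ref. [5].

In a scheme of this type each coefficient of an RG function is a convergent integral, namely the $\mu$ derivative of graphs with their UV subgraphs subtracted (compare Ref. [10]). The coefficients are thus regular at $\epsilon=\delta=0$. The fixed-point charges are of first order in $\epsilon$ and $\delta$. Second-order exponents therefore require the one-loop coefficients to first order in $\epsilon$ and $\delta$, and the two-loop coefficients only at $\epsilon=\delta=0$.

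At that point the two terms of the kinetic forcing coincide. The velocity is in equilibrium at the temperature $T=(S_{v1}+S_{v2})/2\nu$. The cutoff multiplies the response and correlation propagators by the same factor, so it preserves the fluctuation-dissipation relation, and $T$ is not renormalized.

Introduce

$$h_i=\frac{(d^2-2)\,u\,g_{vi}}{2d(d+2)\Gamma(d/2)(4\pi)^{d/2}},\qquad h=h_1+h_2,\qquad\lambda=\frac1{1+u}.$$

At $\epsilon=\delta=0$ we have $h=T/16\pi\nu^2$ and $h_2\gamma_4=h\gamma_1$. To the required accuracy, the RG functions at $g_{b1}=g_{b2}=0$ take the form

$$\begin{aligned}
\gamma_1&=h-\frac{2(\epsilon+\delta)}{d^2-2}\,h_1-\frac{\mathcal N}{2}h^2,\\
\gamma_2&=\frac{2(d-1)(d+2)}{d^2-2}\,\frac{\lambda h}{u}-\frac{2\lambda^2\mathcal K(u)}{u}h^2,\\
\gamma_3&=-\frac{4}{d^2-2}\,\frac hu-\Phi(u)\,h^2,\\
h_2\gamma_4&=h^2-\frac{\mathcal N}{2}h^3 .
\end{aligned}\tag{5}$$

The leading terms are those of Ref. [5]. The two-loop coefficients $\mathcal N$, $\mathcal K$ and $\Phi$ are calculated below. The first two belong to the passive problem, but we need them in the same scheme as $\Phi$.

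The function $\gamma_5$ requires no new calculation. Its one-loop value is [5]

$$g_{b2}\gamma_5=\frac{4(d-2)(d+2)}{d^2-2}\,\frac{\lambda h}{u}\,(g_{b1}+g_{b2}),\tag{6}$$

and at $d=2$ it vanishes to all orders, for arbitrary values of all the charges.

To see this, note that an external $\mathbf b'$ leg with wave vector $\mathbf p$ ends in the vertex $\mathbf b'\cdot\nabla\times(\mathbf v\times\mathbf b)$. Let the two internal lines at this vertex carry $\mathbf q$ and $\mathbf p-\mathbf q$. In the plane the two fields are perpendicular to these vectors, so $\mathbf v\times\mathbf b$ is proportional to $\mathbf p\times\mathbf q/(|\mathbf q||\mathbf p-\mathbf q|)$. The curl supplies a second power of $p$. Hence every graph of $\Gamma^{b'b'}$ is $O(p^4)$, and $S_{b2}$ receives no correction.

It follows from Eq. (4) that at $d=2$ and $a\epsilon\neq0$ no fixed point has both magnetic charges nonzero, at any order. Reference [5] found this at one loop and expected it to change at two loops. Such a change is possible only for $\delta\ne0$.

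## III. TWO-LOOP CONTRIBUTIONS

We now put $\epsilon=\delta=0$ and $\mathbf f^b=0$, and choose units with $\nu_0=T=1$, $\eta_0=u$. An $n$-loop contribution then carries the factor $(16\pi h)^n$.

The RG coefficients do not depend on the UV regulator, so we keep only the modes $\mu<k<\Lambda$ and write $\ell=\ln(\Lambda/\mu)$. The one-loop corrections are exactly proportional to $\ell$. The two-loop terms of $\gamma_1,\gamma_2,\gamma_3$ are therefore the coefficients of $\ell$ in the two-loop corrections to $\nu$, $\eta/u$ and $\varkappa$.

Write $\mathbf v=(\partial_2\psi,-\partial_1\psi)$. Represent $\mathbf b$ in the same way by a potential whose gradient is $\mathbf G+\nabla\theta$. The constant vector $\mathbf G$ describes a uniform external field. For a triad $\mathbf k+\mathbf q+\mathbf r=0$ put

$$x=|\mathbf k|^2,\quad y=|\mathbf q|^2,\quad z=|\mathbf r|^2,\quad s=\mathbf k\times\mathbf q,\quad G_k=\mathbf k\times\mathbf G .$$

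With $\int_q=\int d^2q/(2\pi)^2$, Eqs. (2) become

$$\begin{aligned}
\dot\theta_k&=-ux\,\theta_k+iG_k\psi_k+\tfrac12\int_q s\,(\theta_{-q}\psi_{-r}-\psi_{-q}\theta_{-r}),\\
\dot\psi_k&=-x\,\psi_k+iG_k\theta_k+\tfrac12\int_q s\,\frac{y-z}{x}\,(\psi_{-q}\psi_{-r}-\theta_{-q}\theta_{-r})+\text{noise}.
\end{aligned}\tag{7}$$

At $\mathbf G=0$ the stationary state is Gaussian, with $\theta=0$ and $\langle\psi_k\psi_{-k}\rangle=1/x$. For small $\mathbf G$ define the equal-time moments

$$\begin{aligned}
\langle\theta_k\psi_{-k}\rangle&=im_k,&\langle\theta_k\theta_{-k}\rangle&=n_k,&\langle\psi_k\psi_{-k}\rangle&=1/x+p_k,\\
\langle\theta_k\psi_q\psi_r\rangle&=is\,\alpha_k,&\langle\psi_k\theta_q\theta_r\rangle&=s\,\chi_k,&\langle\psi_k\psi_q\psi_r\rangle&=s\,\tau .
\end{aligned}$$

The moments $m$ and $\alpha$ are kept to first order in $\mathbf G$, and the others to second order. The symbols $\alpha_q,\alpha_r,\chi_q,\chi_r$ are obtained by cyclic permutations of the triad, which leave $s$ unchanged.

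Stationarity of the pair moments gives

$$\begin{aligned}
(1+u)x\,m_k&=G_k/x+\tfrac12\int_q s^2\left[\alpha_r-\alpha_q+(y-z)\alpha_k/x\right],\\
ux\,n_k&=G_km_k+\tfrac12\int_q s^2(\chi_r-\chi_q),\\
x\,p_k&=-G_km_k+\tfrac12\int_q s^2(y-z)(\tau-\chi_k)/x .
\end{aligned}\tag{8}$$

At lowest order,

$$m_k=\frac{\lambda G_k}{x^2},\qquad n_k=\frac{\lambda G_k^2}{ux^3},\qquad p_k=-\frac{\lambda G_k^2}{x^3}.\tag{9}$$

In the equations for the triple moments we factorize the fourth moments into pairs. This is the familiar quasinormal step (for two-dimensional MHD see Ref. [11]). Here it is exact to the order considered, because fourth cumulants are of second order in the nonlinearity and first affect Eq. (8) at three loops. Put

$$D=ux+y+z,\qquad E=x+uy+uz,\qquad E'=ux+uy+z,\qquad D_0=x+y+z .$$

Then

$$\begin{aligned}
D\,\alpha_k&=\frac{z(m_k+m_r)-y(m_k+m_q)}{yz},\\
E\,\chi_k&=\frac{n_r-n_q}{x}+m_k(m_q-m_r)-\frac{y-z}{x}\,m_qm_r-G_q\alpha_r-G_r\alpha_q,\\
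D_0\,\tau&=\sum_{\rm cyc}\left[(y-z)\Big(\frac{m_qm_r}{x}-\frac{p_k}{yz}\Big)-G_k\alpha_k\right],
\end{aligned}\tag{10}$$

with the values (9) on the right.

Now regard plane vectors as complex numbers, and set $w_k=k/\bar k$. The mean flux of the potential is $\langle\mathbf v\theta\rangle=-(\eta-u)\mathbf G$. The traceless part of the mean momentum flux $\langle v_iv_j-b_ib_j\rangle$ is $\varkappa$ times that of the uniform field alone. Reducible graphs do not contribute to these averages, since they contain a line with zero wave vector. Thus

$$(\eta-u)|G|^2=\int_kG_km_k,\qquad(\varkappa-1)\,G^2=\int_k x\,w_k\,(n_k-p_k).\tag{11}$$

The viscosity follows from the Green-Kubo formula, as the time integral of the equilibrium autocorrelation of the stress $\Sigma=\int_k\sigma_k\psi_k\psi_{-k}$, with $\sigma_k=-k_1k_2$. The time-integrated correlations of $\psi\psi$ and $\psi\psi\psi$ with $\Sigma$ obey the last equations of (8) and (10). In these we put $m=\alpha=\chi=0$ and add the source $\sigma_k/x^2$ to the right side of (8). Then $\nu-1=\int_k\sigma_kp_k$.

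At lowest order these formulas give $\nu-1=h\ell$, $\eta-u=4\lambda h\ell$ and $\varkappa-1=-2h\ell/u$, in agreement with Eq. (5).

At the next order we insert Eq. (10) in Eq. (8) and average over rotations and reflections of the triad. Since $G_k=(\bar kG-k\bar G)/2i$, the average amounts to

$$G_kG_q\to\tfrac12|G|^2\,{\rm Re}\,k\bar q,\qquad w\,G_kG_q\to-\tfrac14G^2\,{\rm Re}\,w\bar k\bar q,$$

and similarly for the other pairs, where $w$ is any of $w_k,w_q,w_r$. We relabel the triad cyclically so that the triple moments are $\alpha_k$, $\chi_k$ and $\tau$. Their coefficients involve

$$\begin{aligned}
V&=\frac{\bar q}{y}-\frac{\bar r}{z}+\frac{(y-z)\bar k}{x^2},&W_0&=\sum_{\rm cyc}\frac{y-z}{x}\,w_k,\\
W&=\frac{w_q-w_r}{u}+\frac{y-z}{x}\,w_k,&W'&=\frac{w_k-w_q}{u}+\frac{x-y}{z}\,w_r .
\end{aligned}$$

The two-loop corrections are

$$\begin{aligned}
\nu^{(2)}&=-\frac1{48}\int_k\!\int_q\frac{s^2|W_0|^2}{xyz\,D_0},\qquad
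\eta^{(2)}=-\frac{\lambda^2}{4}\int_k\!\int_q\frac{s^2|V|^2}{yz\,D},\\
\varkappa^{(2)}&=-\frac18\int_k\!\int_q s^2\,{\rm Re}\Big(\frac{\alpha_k\bar V}{u}+\chi_kW-\frac{\tau W_0}{3}\Big).
\end{aligned}\tag{12}$$

In the last line $G_k,G_q,G_r$ are replaced by $\bar k,\bar q,\bar r$, so that $\alpha_k=-\lambda V/(yzD)$.

Terms of $\chi_kW$ related by the exchange $q\leftrightarrow r$ contribute equally, and so do the three cyclic terms of $\tau$. The terms of $\chi_kW$ that contain $\alpha$ combine, after a further relabeling, into $2\lambda\,{\rm Re}(W'\bar qV)/(yzDE')$. Products of denominators are separated by means of $E'-D=(u-1)y$ and $D-D_0=(u-1)x$. The real part in the last line of Eq. (12) then becomes

$$-\frac\lambda u\Big(\frac{R_1}{D}+\frac{R_2}{E}\Big)+\frac{\lambda^2R_3}{E}+\frac{\lambda}{u-1}\Big(\frac{R_4}{D}-\frac{R_4}{E'}+\frac{R_5}{D}-\frac{R_5}{D_0}\Big)-\frac{\lambda^2R_6+\lambda R_7}{D_0},\tag{13}$$

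where

$$\begin{aligned}
R_1&=\frac{|V|^2}{yz},&R_2&=\frac{2\,{\rm Re}\,W\bar q^2}{xy^3},&R_3&={\rm Re}\,W\Big[\frac{2\bar k\bar q}{x^2y^2}-\frac{(y-z)\bar q\bar r}{xy^2z^2}\Big],\\
R_4&=\frac{2\,{\rm Re}\,W'\bar qV}{y^2z},&R_5&=\frac{{\rm Re}\,W_0\bar kV}{xyz},&R_6&=\frac{(y-z)\,{\rm Re}\,W_0\bar q\bar r}{xy^2z^2},\qquad R_7=\frac{|W_0|^2}{3xyz}.
\end{aligned}$$

In the term $R_4/E'$ we rename $(x,y,z)\to(y,z,x)$. This turns $E'$ into $E$, and we call the resulting numerator $R_4'$.

## IV. EVALUATION OF THE INTEGRALS

Every denominator is now proportional to $cx+y+z$, with $c=u$, $1/u$ or $1$. Every numerator is homogeneous of degree $-3$ in $x,y,z$.

If the ratio of the longest to the shortest side of the triad is $e^t$, integration over its size gives $\ell-t$. The remaining integral over shapes diverges at most logarithmically. Fix $x=1$, let $\phi$ be the angle between $\mathbf k$ and $\mathbf q$, and restrict the ratio of sides to be below $e^t$. We define $\{R\}_c$ and $[R]_c$ by the behavior at large $t$:

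$$4\int dy\int\frac{d\phi}{2\pi}\,\frac{s^2R}{cx+y+z}=\{R\}_c\,t+[R]_c+o(1).$$

With the loop factor $(16\pi h)^2$ restored,

$$\int_k\!\int_q\frac{s^2R}{cx+y+z}=8h^2\left(\tfrac12\{R\}_c\,\ell^2+[R]_c\,\ell+{\rm const}\right).\tag{14}$$

Comparison of Eqs. (12)–(14) with Eq. (5) gives $\mathcal N=[R_7]_1$, $\mathcal K(u)=[R_1]_u$ and

$$\begin{aligned}
\Phi(u)={}&-\frac\lambda u[R_1]_u-\frac{\lambda}{u^2}[R_2]_{1/u}+\frac{\lambda^2}{u}[R_3]_{1/u}-\lambda^2[R_6]_1-\lambda[R_7]_1\\
&+\frac{\lambda}{u-1}\Big([R_4]_u-\frac1u[R_4']_{1/u}+[R_5]_u-[R_5]_1\Big).
\end{aligned}\tag{15}$$

To expand the numerators we use

$${\rm Re}\,w_k\bar q\bar r=\mathbf q\cdot\mathbf r-\frac{2(\mathbf k\times\mathbf q)(\mathbf k\times\mathbf r)}{x},$$

which holds for any three vectors. We also use $2\mathbf k\cdot\mathbf q=z-x-y$ and $\Delta\equiv4s^2=2x(y+z)-x^2-(y-z)^2$, with their permutations. Up to the exchange $y\leftrightarrow z$, only the following functions occur:

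$$\begin{aligned}
(A_1,\dots,A_6)&=\Big(\frac1{x^2y},\ \frac1{xy^2},\ \frac1{y^2z},\ \frac z{x^2y^2},\ \frac x{y^2z^2},\ \frac1{xyz}\Big),\\
(B_1,\dots,B_7)&=\Delta\Big(\frac1{x^3y^2},\ \frac1{x^2y^3},\ \frac1{y^3z^2},\ \frac z{x^3y^3},\ \frac x{y^3z^3},\ \frac1{x^3yz},\ \frac1{xy^3z}\Big),\\
C_1&=\Delta/(x^2y^2z)\simeq A_1+2A_2-A_3-A_4+2A_6,\\
C_2&=\Delta/(xy^2z^2)\simeq-2A_2+4A_3-A_5+2A_6 .
\end{aligned}$$

Here $\simeq$ means equality after symmetrization in $y$ and $z$. The expansions are

$$\begin{aligned}
R_1&\simeq6A_1+2A_2+4A_3-2A_4-A_5-3A_6-B_6,\\
R_2&\simeq2A_1-2A_4-B_1+B_4+B_7/u,\\
R_3&\simeq-4A_1+A_6+B_6-C_1/u,\\
R_4&\simeq3A_2-9A_3+2A_5+A_6-B_2+2B_3-B_5+B_7-(C_2+B_7)/u,\\
R_4'&\simeq-6A_1+2A_4+A_6+B_1-B_4+B_6-(C_1+B_7)/u,\\
R_5&\simeq7A_1+5A_2+4A_3-3A_4-A_5-6A_6-B_1-B_2+B_3+B_4-B_6-2B_7+C_1,\\
R_6&\simeq6A_1-A_4-5A_6+B_1-2B_6+C_1,\\
R_7&\simeq8A_1-2A_4-3A_6-2B_1+B_4-B_6+C_1 .
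\end{aligned}\tag{16}$$

The last two lines hold after symmetrization in all three variables, which is allowed because their denominator is $D_0$.

Only two integrals have to be done. Consider a general denominator $c_1x+c_2y+c_3z$. At $x=1$ it equals $P_1+P_2y+2c_3\sqrt y\cos\phi$, where $P_i=c_i+c_3$, and $s^2=y\sin^2\phi$. We expand in powers of $\cos\phi$ and use

$$\langle\sin^2\!\phi\,\cos^{2n}\!\phi\rangle=\frac{(2n)!}{2\cdot4^n\,n!\,(n+1)!},\qquad\langle\sin^4\!\phi\,\cos^{2n}\!\phi\rangle=\frac{3\,(2n)!}{4^{n+1}\,n!\,(n+2)!},$$

$$\int_0^\infty\frac{y^n\,dy}{(P_1+P_2y)^{2n+1}}=\frac{n!\,(n-1)!}{(2n)!\,P_1^nP_2^{n+1}}\qquad(n\ge1).$$

The term $n=0$ is cut off at $y=e^{2t}$. With $\xi=c_3^2/(P_1P_2)$, the finite parts are

$$\begin{aligned}
\Big[\frac1{x^2y}\Big]&=\frac2{P_2}\Big(\ln\frac{P_2}{P_1}+f(\xi)\Big),\qquad f(\xi)=\sum_{n\ge1}\frac{\xi^n}{n(n+1)}=1+\frac{1-\xi}{\xi}\ln(1-\xi),\\
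\Big[\frac\Delta{x^3y^2}\Big]&=\frac6{P_2}\Big(\ln\frac{P_2}{P_1}+\frac12-\frac{1-\xi}{\xi}f(\xi)\Big).
\end{aligned}\tag{17}$$

Return to the denominator $cx+y+z$ and put

$$P=c+1,\quad Q=2c+1,\quad F=1-Q\ln\frac{2P}{Q},\quad L=\ln\frac P2,\quad\tilde F=\frac{c^2-1+F-QL}{c^2}.$$

Permuting the variables in Eq. (17), we obtain

$$\begin{aligned}
{[A_1]}&=F-L,&[A_2]&=\frac{2(F+L)}{P},&[A_3]&=\frac{2\tilde F}{P},\\
{[B_1]}&=\tfrac32-3QF-3L,&[B_2]&=\frac{3-6QF+6L}{P},&[B_3]&=\frac{3-6Q\tilde F/c^2}{P}.
\end{aligned}\tag{18}$$

The other integrals follow from numerators that cancel the denominator. The integrands $s^2/(x^2y^2)$ and $s^2\Delta/(x^3y^3)$ give pure logarithms with zero finite part. The integrands $s^2/(x^2yz)$ and $s^2\Delta/(x^3y^2z)$ have finite parts $2$ and $3$, by Eq. (17) with $c_1=c_2=0$, $c_3=1$. Multiplying these functions and their permutations by $(cx+y+z)/(cx+y+z)$ gives

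$$\begin{aligned}
{[A_4]}&=-[A_1]-c[A_2],&c[A_5]&=-2[A_3],&c[A_6]&=2-2[A_1],\\
{[B_4]}&=-[B_1]-c[B_2],&c[B_5]&=-2[B_3],\\
{[B_6]}&=3-[B_1]-c[C_1],&c[B_7]&=3-[B_2]-[C_1].
\end{aligned}\tag{19}$$

Substitution in Eq. (16) yields $[R]_c=r_0+r_1QF+r_2L$, with the coefficients of Table I.

**Table I.** The two-loop integrals. In the rows $R_1$, $R_4$, $R_5$ the argument is $c=u$. In the other rows it is $c=1/u$. The last column is the value at $u=\bar u\equiv(\sqrt{17}-1)/2$.

| | $r_0$ | $r_1$ | $r_2$ | value |
|---|---|---|---|---|
| $R_1$ | $\frac12+\frac4c-\frac4{c^2}-\frac4{c^3}$ | $-1+\frac4c+\frac4{c^3P}$ | $-1-\frac4c-\frac{4Q^2}{c^3P}$ | $-1.385198$ |
| $R_2$ | $-3-\frac2c-\frac2{c^2}$ | $12-\frac2c+\frac2{c^2}+\frac4P$ | $-\frac6c-\frac2{c^2}-\frac4P$ | $-1.385389$ |
| $R_3$ | $-\frac52-\frac2c$ | $-1+\frac2c$ | $-5-\frac2c$ | $-3.185962$ |
| $R_4$ | $\frac3P-\frac{13}c-\frac{28}{c^2}+\frac{30}{c^4}+\frac{12}{c^5}$ | $\frac6c-\frac{2(c^3+3c^2+9c+6)}{c^5P}$ | $\frac{2(c^5+13c^4+49c^3+63c^2+33c+6)}{c^5P}$ | $-1.693762$ |
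| $R_4'$ | $\frac12+\frac2{c^2}$ | $-13+\frac4c-\frac2{c^2}-\frac4P$ | $-5+\frac4c+\frac2{c^2}+\frac4P$ | $-1.800573$ |
| $R_5$ | $-\frac{11}2-\frac3P-\frac{10}{c^2}+\frac6{c^3}+\frac6{c^4}$ | $11+\frac4c-\frac2{c^2}+\frac4P-\frac6{c^4P}$ | $-1+\frac4c+\frac2{c^2}-\frac4P+\frac{6Q^2}{c^4P}$ | $-0.325598$ |

At $c=1$ we have $L=0$ and $F=F_0\equiv1-3\ln\frac43$, and

$$[R_5]_1=36F_0-5,\qquad[R_6]_1=\tfrac12-9F_0,\qquad[R_7]_1=45F_0-\tfrac{11}2 .\tag{20}$$

Equations (15) and (20) with Table I give the two-loop RG functions (5) for every $u$. The pole of Eq. (15) at $u=1$ is spurious, since $[R_4]_1=[R_4']_1=\frac52-39F_0$. The values needed at the fixed points are

$$\mathcal N=0.662920,\qquad\mathcal K(\bar u)=-1.385198,\qquad\Phi(\bar u)=-0.443806 .\tag{21}$$

## V. FIXED POINTS IN THE TWO-PARAMETER EXPANSION

At a fixed point with $u\neq0$ we have $\gamma_1=\gamma_2\equiv\gamma$. At the kinetic point $h_1\ne0$, and Eq. (4) gives $\gamma=2\epsilon/3$. At the thermal point $h_1=0$, the fluctuation-dissipation relation gives $\gamma_4=\gamma_1$, and hence $\gamma=-\delta$. Both values are exact.

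At leading order $h=\gamma$ and $u=\bar u$, the positive root of $u(1+u)=4$. At the kinetic point the equation $\beta_{v2}=0$ reads $2(\epsilon+\delta)h_2=h^2$ at this order. Therefore

$$(\epsilon+\delta)h_1=\gamma(\gamma+\delta).$$

This relation also holds at the thermal point, where both sides vanish, so the two points can be treated together.

Solving $\gamma_1=\gamma$ and $\gamma_2=\gamma$ with the functions (5), we find to the next order

$$\begin{aligned}
h^*&=\gamma\left[1+\delta+\left(1+\tfrac12\mathcal N\right)\gamma\right],\\
u^*&=\bar u\left\{1+\rho\left[\left(1+\tfrac12\mathcal N-\tfrac12\lambda\mathcal K\right)\gamma-\tfrac12\delta\right]\right\},
\end{aligned}\tag{22}$$

where $\rho=(1+\bar u)/(1+2\bar u)=(17+\sqrt{17})/34$, and $\lambda$ and $\mathcal K$ are taken at $\bar u$.

The coordinates (22) depend on the scheme. The anomalous dimension of the Lorentz force at the fixed point does not. Inserting Eq. (22) in $\gamma_3$ gives

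$$\gamma_3^*=-\frac{2\gamma}{\bar u}\left[1+\mathcal A\,\gamma-\frac{187-\sqrt{17}}{68}\,\delta+O(\epsilon^2+\delta^2)\right],\tag{23}$$

$$\mathcal A=\frac{\bar u\,(2+\mathcal N)+\mathcal K(\bar u)}{2\sqrt{17}}+\frac{\bar u}{2}\,\Phi(\bar u)=0.336287-0.346513=-0.010226 .\tag{24}$$

A fixed point is IR stable when all eigenvalues of the matrix $\partial\beta/\partial g$ have positive real parts. This matrix is block triangular, for three reasons: the subspace $g_{b1}=g_{b2}=0$ is invariant, the flow of $h_1$ and $h_2$ in that subspace does not involve $u$, and $\beta_{b1}$ is proportional to $g_{b1}$.

The $(h_1,h_2)$ block is that of the Navier-Stokes problem. At the kinetic point its trace and determinant are $2\delta+8\epsilon/3$ and $4\epsilon(2\epsilon+3\delta)/3$ at leading order. The determinant is proportional to $h_1^*$ at every order. It vanishes exactly on the line $2\epsilon+3\delta=0$, where the two fixed points merge. At the thermal point the eigenvalues are $-2\epsilon-3\delta$, exactly, and $-2\delta$ at leading order. The conditions from this block are thus the same as at one loop: $\epsilon>0$, $2\epsilon+3\delta>0$ for the kinetic point, and $\delta<0$, $2\epsilon+3\delta<0$ for the thermal point.

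The eigenvalue in the direction of $u$ is $\gamma/\rho>0$ at leading order. By Eq. (6) and the vanishing of $\gamma_5$ at $d=2$, the eigenvalue in the direction of $g_{b2}$ is

$$\omega_{b2}=2\delta+3\gamma-\gamma_3^*-4\delta\gamma$$

through second order. It is positive in both regions, because there $\gamma>0$, $\gamma+\delta\ge0$ and $\gamma_3^*<0$.

The remaining eigenvalue is

$$\omega_{b1}=3\gamma-2a\epsilon-\gamma_3^* .\tag{25}$$

At the kinetic point it equals $2\epsilon(a_c-a)$, with $a_c=1-\gamma_3^*/2\epsilon$. Equation (23) turns this into Eq. (1). The kinetic regime is therefore stable for

$$\epsilon>0,\qquad2\epsilon+3\delta>0,\qquad a<1.42693-0.00291\,\epsilon-1.14816\,\delta+O(\epsilon^2+\delta^2).\tag{26}$$

Although $h_1^*$ contains the denominator $\epsilon+\delta$, the correction is linear in $\epsilon$ and $\delta$. Its $\delta$ term agrees with the threshold obtained at fixed $d$ in the limit $\epsilon\to0$, which is a one-loop quantity.

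The $\epsilon$ term cannot be obtained at one loop. If we set $\mathcal N=\mathcal K=\Phi=0$, as the interpolation scheme of Ref. [5] effectively does, Eq. (24) gives $\mathcal A=\bar u/\sqrt{17}$ and the slope $+0.108$. The two-loop terms reverse its sign and reduce its magnitude by a factor of about $37$.

At the thermal point, Eq. (23) gives $\gamma_3^*=1.28078\,\delta-3.43138\,\delta^2+O(\delta^3)$. The thermal regime is stable for

$$\delta<0,\qquad2\epsilon+3\delta<0,\qquad8a\epsilon+(13+\sqrt{17})\,\delta-13.7255\,\delta^2+O(\delta^3)<0 .\tag{27}$$

The terms linear in $\epsilon$ and $\delta$ are those of Ref. [5].

## VI. CONSISTENCY CHECKS AND THE TURBULENT PRANDTL NUMBER

Renormalizability fixes the coefficients of $\ell^2$. Iterating the one-loop equations, we find that they must be

$$-\tfrac12h^2\ \text{ in }\nu,\qquad-2\lambda^2(1+4\lambda)h^2\ \text{ in }\eta,\qquad\Big[\frac1u+\frac{2\lambda(u+3)}{u^2}\Big]h^2\ \text{ in }\varkappa .$$

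The degenerate triads give

$$\{A_1\}=2,\quad\{A_2\}=\{A_3\}=\frac4P,\quad\{A_4\}=2+\frac4P,\quad\{A_5\}=\frac8P,\quad\{A_6\}=\{C_1\}=\{C_2\}=0,$$

together with $\{B_i\}=3\{A_i\}$ for $i\le5$, $\{B_6\}=6$ and $\{B_7\}=12/P$. From Eq. (16) we obtain $\{R_7\}_1=2$ and $\{R_1\}_u=2+8\lambda$. The combination (15), with braces in place of brackets, equals $-2/u-4\lambda(u+3)/u^2$. These are exactly the required values. Each of $R_1,\dots,R_7$ contributes to the last of them.

A second test is the limit $u\to0$ with $\gamma_2=4h/u$ fixed. The velocity becomes white in time, and its response to the Lorentz force drops out. Then $-\gamma_3$ must be the anomalous dimension of the traceless tensor $\partial_i\theta\,\partial_j\theta$ in the Kraichnan model with roughness exponent $\gamma_2$. This dimension is $\zeta-2$, where $\zeta$ is the exponent of the pair zero mode in the second angular harmonic [12]. In two dimensions $\zeta(\zeta+\gamma_2)=4(1+\gamma_2)$, so that

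$$\zeta-2=\tfrac12\gamma_2-\tfrac3{16}\gamma_2^2+\dots$$

In Eq. (15) only the term with $R_2$ grows like $u^{-2}$, and $[R_2]_c\to3$ as $c\to\infty$. Hence $\Phi\simeq-3/u^2$, and Eq. (5) gives the same expansion.

Finally, consider the effective inverse Prandtl number $u_{\rm eff}$, the ratio of $\Gamma^{b'b}$ to $\Gamma^{v'v}$ at zero frequency in the theory without the IR cutoff [13]. At external wave vector $\mathbf k$ the one-loop corrections to $\eta$ and $\nu$ are

$$\int_q\frac{s^2}{xy\,(y+uz)},\qquad\frac12\int_q\frac{s^2(y-z)^2}{x^2yz\,(y+z)} .$$

The first is given by Eq. (17), and the second by $[4A_1-A_6-B_6]_c$ at $c\to0$. They are proportional to $\ln(\Lambda/|\mathbf k|)+c_\eta$ and $\ln(\Lambda/|\mathbf k|)+c_\nu$, where

$$c_\eta=\frac12\Big[1+\ln\frac{1+u}{u}-\frac{\ln(1+u)}{u}\Big],\qquad c_\nu=\ln2-\frac14 .$$

Therefore

$$u_{\rm eff}=u^*\left[1+(c_\eta-c_\nu)\gamma\right]=\bar u\,(1+0.998314\,\gamma-0.310634\,\delta).\tag{28}$$

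At $\delta=0$ and $\epsilon=2$ this gives $1/u_{\rm eff}=0.27472$. All five digits agree with the two-loop turbulent Prandtl number obtained numerically in Ref. [8]. This tests the scheme, the treatment of the one-loop terms and the finite parts (17)–(19), from which $\Phi$ is also built.

## VII. CONCLUSIONS

We have calculated the two-loop renormalization of the Lorentz force in stochastic MHD near two dimensions, in closed form for any magnetic Prandtl number. Together with the two-loop viscosity and resistivity in the same scheme, it gives the stability regions (26) and (27) of the kinetic and thermal regimes one order beyond Ref. [5].

In two dimensions the threshold of the kinetic regime decreases with $\epsilon$, but very slowly, because of a near cancellation in Eq. (24). The much stronger increase implied by the one-loop interpolation is an artifact of that approximation. We have also shown that the short-range magnetic noise is not renormalized at $d=2$. This excludes, to all orders, two-dimensional fixed points with both magnetic charges nonzero.

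These results are statements about the double expansion. The smallness of the two-loop coefficient does not bound the higher orders at $\epsilon=2$. The magnetic fixed point found near three dimensions lies outside the subspace considered here, and its borderline dimension is not addressed.
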